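\documentclass[12pt,reqno,british]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel,mathtools,amssymb,xspace,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{\textsl{GL}}}
\newcommand{\SL}{\operatorname{\textsl{SL}}}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\HKT}{\textsc{hkt}\xspace}

\begin{document}

\title[Hypercomplex manifolds without HKT metrics]{A Short Construction
of Hypercomplex Manifolds without HKT Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short proof is given of Swann's theorem that each dimension
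  \( 4m\geqslant 8 \) contains non-trivial compact simply-connected
  hypercomplex manifolds with Obata holonomy in \( SL(m,\mathbb H) \) and
  no compatible HKT metric.  The examples are four-torus bundles over
  powers of an arbitrary hyperKähler K3 surface.  They are specified by
  linear algebra, and HKT metrics are excluded by one application of
  Stokes' theorem.
\end{abstract}

\subjclass[2020]{Primary 53C26; Secondary 53C55, 53C29}

\keywords{Torus bundle, K3 surface, hypercomplex, HKT, Obata connection}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

On a hypercomplex manifold, the part of Kähler metrics is played by the
\HKT metrics of Howe \& Papadopoulos \cite{HP}.  Grantcharov \& Poon
\cite{GP} developed their mathematical theory and asked whether such a
metric always exists.  Fino \& Grantcharov \cite{FG} found nilmanifolds
where it does not, and more examples with infinite fundamental group
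appear in \cite{BDV,SV}.  The simply-connected case was settled by
Swann~\cite{Swann}.  For each \( m\geqslant2 \), he produced compact
simply-connected hypercomplex \( 4m \)-manifolds that have no \HKT metric
and whose Obata holonomy lies in \( \SL(m,\bH) \).  These are torus bundles
over products of K3 surfaces, and they are non-trivial in the sense of not
being products of bundles over factors of the base.  The purpose of this
note is to prove this result, Theorem~\ref{thm:main} below, in a simpler
way.

Swann's proof applies his twist construction to a K3 surface whose three
Kähler classes are integral, obtained from the Torelli theorem, and then
passes to a universal cover.  A hypothetical \HKT metric is averaged and
its equations are reduced, component by component, to a Poisson equation
with no solution.  Dimensions above eight require a second twist.
Grantcharov, Lejmi \& Verbitsky \cite{GLV} treated the same
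eight-dimensional bundle by another method, using the parity of
\( h^{0,1} \); this rests on Verbitsky's Hodge theory for \HKT
manifolds~\cite{Verbitsky}.

Our argument keeps Swann's idea of putting the Kähler forms of the base
into the curvature of a four-torus bundle, and adds two observations.
First, integrality of these forms is irrelevant.  One may choose the Chern
classes first, so that the total space is simply-connected, and afterwards
adapt the quaternionic structure of the fibre to them.  Thus every
hyperKähler K3 surface will serve, and neither period maps nor coverings
are needed.  Second, the holomorphic symplectic form of the base becomes
\( \partial \)-exact on the total space, with a connection form as
primitive.  An \HKT metric, invariant or not, would then make a volume form
exact.  This works in all dimensions at once.

The bundles are built in \S\ref{sec:bundles} and the theorem is proved in
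\S\ref{sec:HKT}.  The principle that exact positive forms obstruct special
metrics goes back to Harvey \& Lawson \cite{HL} in the Kähler case and was
carried over to \HKT geometry in~\cite{GLV}; we need only an explicit
instance of its elementary direction.  Besides standard topology and Hodge
theory, we quote just the existence of a hyperKähler K3 surface, the
Newlander--Nirenberg theorem and the existence of the Obata connection.

Finally, \S\ref{sec:complements} contains two complements that are not used
in the proof.  We recover the simply-connected \HKT manifolds with holonomy
in \( \SL(m,\bH) \) found in~\cite{Swann}, and we show that our non-\HKT
examples are not hypercomplex products of any kind, a property obtained
there in dimension eight.

\section{Torus bundles over K3 surfaces}
\label{sec:bundles}

A \emph{hypercomplex structure} consists of integrable complex structures
\( I \), \( J \), \( K \) with \( IJ=K=-JI \).  Types of forms refer
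to~\( I \) unless we say otherwise, and \( I^* \), \( J^* \), \( K^* \)
denote the actions on forms by pointwise pull-back.  A metric \( g \) is
\emph{compatible} if it is Hermitian for all three structures.  We then put
\( \omega^g_A=g(A\cdot,\cdot) \), for \( A=I,J,K \), and
\( \Omega=\omega^g_J+i\omega^g_K \).  The quaternion relations give
\begin{equation}
  \label{eq:Omega}
  \Omega\in\Lambda^{2,0},\qquad J^*\Omega=\overline\Omega,\qquad
  \Omega(X,JX)=g(X,X)
\end{equation}
for each real tangent vector \( X \).  The metric is \emph{hyperKähler} if
it is Kähler for \( I \), \( J \) and~\( K \).  An \emph{instanton} is a
real two-form of type \( (1,1) \) for each of \( I \), \( J \) and~\( K \).

\subsection{Choice of curvature}
\label{sec:curvature}

Let \( S \) be a K3 surface with any hyperKähler metric; such metrics exist
by Yau's theorem~\cite{Yau}.  The manifold \( S \) is compact and
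simply-connected, with \( H^2(S,\bZ)\cong\bZ^{22} \), see~\cite{BHPV}.  In
the complex orientation, the Kähler forms \( \omega_I \), \( \omega_J \),
\( \omega_K \) are a parallel frame for the self-dual two-forms, and the
anti-self-dual forms are the instantons.  The self-dual part of a harmonic
form is harmonic, so its coefficients in this frame are constant.  Hence
each real cohomology class has harmonic representative
\begin{equation}
  \label{eq:harmonic}
  a_1\omega_I+a_2\omega_J+a_3\omega_K+\beta,
\end{equation}
with \( a=(a_1,a_2,a_3)\in\bR^3 \) and \( \beta \) an instanton.

The linear map \( a\colon H^2(S,\bR)\to\bR^3 \) is onto.  Thus a
\( \bZ \)-basis of \( H^2(S,\bZ) \) has three members \( e_1,e_2,e_3 \)
whose images span~\( \bR^3 \).  Let \( e_0 \) be any fourth member, and let
\( V \) be the real span of the harmonic representatives of
\( e_0,\dots,e_3 \).  Now \( a \) maps \( V \) onto \( \bR^3 \) with
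one-dimensional kernel, so \( V \) has a basis
\begin{equation}
  \label{eq:F}
  F_0=\beta_0,\quad F_1=\omega_I+\beta_1,\quad F_2=\omega_J+\beta_2,\quad
  F_3=\omega_K+\beta_3,
\end{equation}
where the \( \beta_r \) are instantons.  The \( F_r \) need not have
integral periods.

Fix \( m\geqslant2 \), put \( n=m-1 \) and give \( N=S\times\dots\times S \),
with \( n \) factors, the product hyperKähler structure.  We transfer forms
and classes from \( S \) to \( N \) by summing their pull-backs under the
\( n \) projections, and keep the same names.  Then \( \omega_I \),
\( \omega_J \), \( \omega_K \) become the Kähler forms of~\( N \) and the
\( \beta_r \) remain instantons.  Define
\begin{equation*}
  \pi\colon W\longrightarrow N
\end{equation*}
to be the principal bundle with group \( T^4=\bR^4/\bZ^4 \) and Chern
classes \( e_0,\dots,e_3 \).  It is a compact connected manifold of
dimension~\( 4m \).

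\begin{lemma}
  \label{lem:topology}
  The manifold \( W \) is simply-connected, and the bundle is not a
  product of torus bundles over complementary sets of factors of~\( N \).
\end{lemma}

\begin{proof}
  By the homotopy sequence, \( \pi_1(W) \) is the cokernel of the map
  \( \pi_2(N)=H_2(N,\bZ)\to\bZ^4 \) that evaluates the Chern classes.  This
  map is already onto when restricted to one factor, since
  \( e_0,\dots,e_3 \) belong to a basis of \( H^2(S,\bZ) \).  If the bundle
  split, then some non-trivial linear combination of its Chern classes
  would vanish on some factor~\( S \).  However, they are linearly
  independent on every factor.
\end{proof}

\subsection{Complex structures and a volume form}
\label{sec:complex}

From now on we omit \( \pi^* \) from pulled-back forms.  Every closed form
representing the Chern class of a circle bundle is the curvature of a
connection.  So \( W \) has a connection whose four curvature components
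are a basis of~\( V \).  After a constant real change of basis, the
components \( \theta_0,\dots,\theta_3 \) of the connection form satisfy
\begin{equation*}
  d\theta_r=F_r,\qquad r=0,\dots,3.
\end{equation*}
Let \( X_0,\dots,X_3 \) be the dual vertical vector fields.  On horizontal
vectors, define \( I \), \( J \), \( K \) by lifting from~\( N \).  On
vertical vectors, let them act as left multiplication by \( i \), \( j \),
\( k \), where \( (X_0,X_1,X_2,X_3) \) is identified with \( (1,i,j,k) \).
These endomorphisms are \( T^4 \)-invariant and satisfy the quaternion
relations.

Put
\begin{equation*}
  \zeta=\theta_0+i\theta_1,\qquad \eta=\theta_2+i\theta_3,\qquad
  \sigma=\omega_J+i\omega_K.
\end{equation*}
Then \( \zeta \) and \( \eta \) have type \( (1,0) \), whilst \( \sigma \)
is the holomorphic symplectic form of~\( N \).  By \eqref{eq:F},
\begin{equation}
  \label{eq:key}
  d\zeta\quad\text{and}\quad d\eta-\sigma\quad
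  \text{are \( (1,1) \)-forms pulled back from \( N \).}
\end{equation}

\begin{proposition}
  \label{prop:hc}
  The structure \( (I,J,K) \) on \( W \) is hypercomplex.  The form
  \begin{equation*}
    \Theta=\sigma^n\wedge\zeta\wedge\eta
  \end{equation*}
  is a closed nowhere vanishing \( (2m,0) \)-form with
  \( J^*\Theta=\overline\Theta \).
\end{proposition}

\begin{proof}
  Integrability is checked as usual for torus bundles, cf.~\cite{GoP}.
  The \( (1,0) \)-forms are locally spanned by \( \zeta \), \( \eta \) and
  the differentials of holomorphic coordinates on~\( N \).  By
  \eqref{eq:key}, the exterior derivatives of these forms have no
  \( (0,2) \)-part, which is the Newlander--Nirenberg condition
  for~\( I \).  Equation~\eqref{eq:F} and the definition of the structure
  are symmetric under simultaneous cyclic permutation of \( (I,J,K) \) and
  \( (1,2,3) \), so \( J \) and \( K \) are integrable too.

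  On \( N \), the closed form \( \sigma^n \) is nowhere zero and has top
  holomorphic degree.  So \( \Theta \) is nowhere zero, and \eqref{eq:key}
  gives \( \sigma^n\wedge d\zeta=0=\sigma^n\wedge d\eta \), whence
  \( d\Theta=0 \).  The last claim follows from
  \( J^*\sigma=\overline\sigma \), \( J^*\zeta=-\overline\eta \) and
  \( J^*\eta=\overline\zeta \).
\end{proof}

\section{Obata holonomy and HKT metrics}
\label{sec:HKT}

We now use \( \Theta \) twice: to reduce the holonomy and to rule out \HKT
metrics.

\subsection{Reduction of the holonomy}
\label{sec:holonomy}

Obata \cite{Obata} showed that a hypercomplex manifold has exactly one
torsion-free connection \( \nabla \) for which \( I \), \( J \) and \( K \)
are parallel.  Its holonomy lies in \( \GL(m,\bH) \), and we write
\( \SL(m,\bH) \) for the subgroup of elements of real determinant one.  The
next argument is taken from~\cite{Swann}.

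\begin{proposition}
  \label{prop:holonomy}
  The Obata holonomy of \( W \) lies in \( \SL(m,\bH) \).
\end{proposition}

\begin{proof}
  The line bundle \( \Lambda^{2m,0} \) is preserved by \( \nabla \), so
  \( \nabla\Theta=\lambda\otimes\Theta \) for a complex
  one-form~\( \lambda \).  Differentiating \( J^*\Theta=\overline\Theta \)
  shows that \( \lambda \) is real.  As there is no torsion,
  \( \lambda\wedge\Theta=d\Theta=0 \), that is \( \lambda^{0,1}=0 \).  Thus
  \( \lambda=0 \), and the real volume form
  \( \Theta\wedge\overline\Theta \) is parallel.
\end{proof}

\subsection{An exact volume form}
\label{sec:obstruction}

Let us recall the condition to be excluded.

\begin{definition}
  A compatible metric \( g \) on a hypercomplex manifold is \emph{\HKT} if
  \begin{equation}
    \label{eq:HKT}
    I^*d\omega^g_I=J^*d\omega^g_J=K^*d\omega^g_K.
  \end{equation}
\end{definition}

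As Grantcharov \& Poon \cite{GP} observed, this implies
\( \partial\Omega=0 \).  Indeed, \( d\omega^g_I \) has type
\( (2,1)+(1,2) \), and forms of this type are preserved by \( I^* \), and
also by \( J^* \) and \( K^* \), which exchange types \( (p,q) \)
and~\( (q,p) \).  So \eqref{eq:HKT} shows that neither \( d\omega^g_J \) nor
\( d\omega^g_K \) has a \( (3,0) \)-part.

\begin{proposition}
  \label{prop:no-HKT}
  No compatible metric on \( W \) is \HKT.
\end{proposition}

\begin{proof}
  Let \( g \) be a compatible metric.  The form \( \sigma^n\wedge\Omega \)
  has type \( (2m,0) \), so equals \( f\Theta \) for some function~\( f \).
  Contracting with the vertical vectors \( X_0 \) and \( X_2=JX_0 \), which
  annihilate \( \sigma \), and using \eqref{eq:Omega}, we find
  \begin{equation*}
    f=\Omega(X_0,JX_0)=g(X_0,X_0)>0.
  \end{equation*}

  Suppose \( g \) is \HKT.  Then \( \sigma \), \( \Omega \) and
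  \( \overline\Theta \) are \( \partial \)-closed, whereas
  \( \partial\eta=\sigma \) by~\eqref{eq:key}.  Since \( d=\partial \) on
  forms of type \( (2m-1,2m) \), we have
  \begin{equation*}
    d\bigl(\eta\wedge\sigma^{n-1}\wedge\Omega\wedge\overline\Theta\bigr)
    =\sigma^n\wedge\Omega\wedge\overline\Theta
    =f\,\Theta\wedge\overline\Theta.
  \end{equation*}
  The right-hand side is a volume form on the compact manifold~\( W \),
  contradicting Stokes' theorem.
\end{proof}

Lemma~\ref{lem:topology} and Propositions \ref{prop:hc},
\ref{prop:holonomy} and~\ref{prop:no-HKT} together give Swann's theorem,
now with no condition on the K3 surface.

\begin{theorem}
  \label{thm:main}
  For each \( m\geqslant2 \) there is a compact simply-connected
  hypercomplex manifold \( W \) of dimension \( 4m \) that has Obata
  holonomy in \( \SL(m,\bH) \) and carries no compatible \HKT metric.  One
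  may take \( W \) to be a \( T^4 \)-bundle over the product of \( m-1 \)
  copies of any given hyperKähler K3 surface, and such that it is not a
  product of torus bundles over factors of the base.\qed
\end{theorem}

\section{Instanton bundles and products}
\label{sec:complements}

\subsection{HKT examples}
\label{sec:instanton}

If the Kähler forms are left out of the curvature, then the same
computations give the \HKT manifolds with special holonomy
of~\cite{Swann}.

\begin{theorem}
  Let \( M \) be a compact simply-connected hyperKähler manifold of
  dimension \( 4n \).  Suppose \( P\to M \) is a principal
  \( T^{4k} \)-bundle with a connection whose curvature components are
  instantons, linearly independent in \( H^2(M,\bR) \).  Then each
  invariant hyperKähler structure on \( T^{4k} \) makes the universal
  cover of \( P \) a compact \HKT manifold with Obata holonomy in
  \( \SL(n+k,\bH) \).
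\end{theorem}

\begin{proof}
  Evaluation of the Chern classes maps \( \pi_2(M) \) onto a subgroup of
  finite index in \( \bZ^{4k} \), so \( \pi_1(P) \) is finite.  An
  orthonormal quaternionic basis for the Lie algebra of \( T^{4k} \)
  divides the connection form into \( k \) quadruples
  \( (\theta^s_0,\dots,\theta^s_3) \).  Treat each as in
  \S\ref{sec:complex}, obtaining forms \( \zeta^s \), \( \eta^s \) whose
  derivatives are \( (1,1) \)-forms on~\( M \).  The proofs of
  Propositions \ref{prop:hc} and~\ref{prop:holonomy} now apply with
  \( \Theta=\sigma^n\wedge\bigwedge_s(\zeta^s\wedge\eta^s) \).

  The metric \( g=g_M+\sum_{r,s}(\theta^s_r)^2 \) has
  \( \omega^g_I=\omega_I+\sum_s(\theta^s_0\wedge\theta^s_1+
  \theta^s_2\wedge\theta^s_3) \).  The map \( I^* \) fixes each
  \( d\theta^s_r \) and sends
  \( (\theta^s_0,\theta^s_1,\theta^s_2,\theta^s_3) \) to
  \( (-\theta^s_1,\theta^s_0,-\theta^s_3,\theta^s_2) \), so
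  \begin{equation*}
    I^*d\omega^g_I=\sum_{r,s}\theta^s_r\wedge d\theta^s_r.
  \end{equation*}
  By cyclic symmetry \( J \) and \( K \) give the same three-form, which
  is~\eqref{eq:HKT}.
\end{proof}

\begin{example}
  Let \( S \) be a projective K3 surface of Picard number at least five,
  for instance a projective Kummer surface, and take a hyperKähler metric
  with \( [\omega_I] \) ample.  There are four independent integral
  \( (1,1) \)-classes orthogonal to \( [\omega_I] \), and these have
  \( a=0 \) in~\eqref{eq:harmonic}.  Transferring them to a product of
  \( m-1 \) copies of \( S \) gives \HKT examples in every dimension
  \( 4m\geqslant8 \).
\end{example}

\subsection{Indecomposability}
\label{sec:products}

The identity \( \partial\eta=\sigma \) also excludes splittings that are
not assumed to respect the fibration.

\begin{theorem}
  The manifold \( W \) of \S\ref{sec:bundles} is not a product of two
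  hypercomplex manifolds of positive dimension.
\end{theorem}

\begin{proof}
  Suppose \( W=W_1\times W_2 \), and let \( Q \) be the projection of
  \( TW \) onto \( TW_1 \) along \( TW_2 \).  Both \( Q \) and \( X_0 \)
  are holomorphic for~\( I \).  Hence \( \pi_*(QX_0) \) is constant on each
  of the compact connected complex fibres of \( \pi \), and defines a
  holomorphic vector field on~\( N \).  Its contraction with \( \sigma \)
  is a holomorphic one-form on a compact simply-connected Kähler manifold,
  so is zero.  Thus \( QX_0 \) is vertical.

  As \( Q \) commutes with \( I \), \( J \) and \( K \), it restricts to an
  \( \bH \)-linear projection of each vertical space \( \bH X_0 \).  This
  is either zero or the identity, and by connectedness the same
  alternative holds everywhere.  Exchanging the factors if necessary, we
  may assume that the vertical spaces lie in~\( TW_1 \).

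  On a slice \( Z=\{w\}\times W_2 \), of dimension \( 4k>0 \) say, \( \pi \)
  is now an immersion commuting with \( I \), \( J \) and~\( K \).  By
  \eqref{eq:Omega}, \( \sigma \) is non-degenerate on every quaternionic
  subspace of \( TN \), so \( \sigma^k\wedge\overline\sigma^k \) is a volume
  form on~\( Z \).  But by type it equals
  \( d(\eta\wedge\sigma^{k-1}\wedge\overline\sigma^k) \) there, which is
  impossible since \( Z \) is compact.
\end{proof}

\end{document}
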